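# The zero–one law for series of translates: a characterization and its exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete set $\Lambda\subset\mathbb R$ is of type 1 if, for every measurable $f\ge0$, the series $\sum_{\lambda\in\Lambda}f(x+\lambda)$ converges almost everywhere or diverges almost everywhere. We characterize these sets, and all possible divergence sets, by the distribution of the difference sets $F-\Lambda$ with $F$ finite. We prove that being of type 1 is a complete coanalytic property, so no Borel characterization exists. We also show that type 1 forces additive structure, and we classify two large families explicitly. For example, $\sum f(nx)$, summed over the integers composed of primes from a set $P$, obeys the zero–one law exactly when $\#P\ge2$ and $\sup_x\#(P\cap[x,2x])<\infty$.

## 1. Introduction

Throughout, $\Lambda=\{\lambda_1<\lambda_2<\cdots\}\subset\mathbb R$ and $\lambda_n\to\infty$. For measurable $f:\mathbb R\to[0,\infty)$ put
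$$s_f(x)=\sum_{\lambda\in\Lambda}f(x+\lambda),\qquad C(f)=\{s_f<\infty\},\qquad D(f)=\{s_f=\infty\}.$$
Following Buczolich, Kahane and Mauldin [4], $\Lambda$ is of *type 1* if for every $f$ one of $C(f)$, $D(f)$ is null. Otherwise it is of *type 2*. Dilating $\Lambda$, or changing finitely many of its points, does not change its type.

### Previous results

Buczolich and Mauldin [6] answered a question of Haight and Weizsäcker by showing that $\{\log n\}$ is of type 2. The main later results are these.

- $\Lambda$ is of type 2 if its gaps do not tend to zero, or if suitable windows contain arbitrarily many points independent of an earlier window [4]. It is also of type 2 if its counts in consecutive intervals increase by unbounded factors [3].
- The dyadic set $\Lambda_0=\bigcup_{k\ge1}(2^{-k}\mathbb Z\cap[k,k+1))$ is of type 1 [4]. So, almost surely, are its random subsets of fixed density [2].
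- Let $m_k,n_k$ be increasing sequences of positive integers. The set $\bigcup_k(2^{-m_k}\mathbb Z\cap[n_k,n_{k+1}))$ is of type 1 exactly when $m_{k+1}-m_k$ is bounded [3]. For $0<\alpha<1$, the set $\bigcup_k(\alpha^k\mathbb Z\cap[n_k,n_{k+1}))$ is of type 1 exactly when $1/\alpha$ is an integer [7].
- Type 2 is always witnessed by an indicator function [2]. For one particular $\Lambda$, every open set is a divergence set up to a null set [5].

The survey [1, Problem 2] calls the characterization of type 2 sets "the main unsolved problem in this area".

### New results

We write $|A|$ for Lebesgue measure, $\#A$ for cardinality, and $[X]=\sum_{x\in X}\delta_x$ for counting measure. Vague convergence means convergence against compactly supported continuous functions. It is metrizable on the positive Radon measures.

**Definition.** A *difference limit* of $\Lambda$ is a Radon measure that is a vague limit of measures $c_n[F_n-\Lambda]$, where $c_n>0$ and $F_n\subset[n,\infty)$ is finite. Points of $F_n-\Lambda$ are counted without multiplicity.

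**Theorem A (characterization).** *For a measurable set $D\subset\mathbb R$ the following are equivalent.*

1. *$D=D(f)$ almost everywhere, for some $f$.*
2. *$1_D\,dx$ is a difference limit of $\Lambda$.*
3. *$D=\{\varphi>0\}$ almost everywhere, for some difference limit $\varphi\,dx$.*

*Hence $\Lambda$ is of type 2 if and only if some sequence $F_n-\Lambda$ equidistributes, in the sense of statement 2, on a set that is neither null nor conull.*

There is also a finite version. For bounded intervals $I,J$ of positive length, say that $S(I,J)$ holds if there are $K,R$ such that
$$\#\big((F-\Lambda)\cap J\big)\le K\,\#\big((F-\Lambda)\cap I\big)\quad\text{for all finite }F\subset[R,\infty).\tag{1}$$
Say that $\Lambda$ satisfies **(S)** if $S(I,J)$ holds for all such $I,J$. As in [4], a number $t>0$ is a *translator* if $(\Lambda+t)\setminus\Lambda$ is finite.

**Theorem B (finite criterion).**

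1. *(S) holds if and only if every $s_f$ that converges a.e. on some interval converges a.e. on $\mathbb R$. In particular, type 1 implies (S).*
2. *If $\Lambda$ has arbitrarily small translators, then $\Lambda$ is of type 1 if and only if $S([0,1],[-1,0])$ holds.*
3. *If $S([0,\varepsilon],[-1,1])$ holds with $K=O(1/\varepsilon)$ as $\varepsilon\to0$, then $\Lambda$ is of type 1. Here $R$ may depend on $\varepsilon$.*

Theorem A quantifies over infinite sequences $(F_n)$. The next theorem shows that some quantifier over an uncountable set is unavoidable. We regard $\Lambda$ as the point $(\lambda_n)$ of $\mathbb R^{\mathbb N}$, with the product topology.

**Theorem C (no Borel characterization).** *The class of type 1 sets is coanalytic and not Borel. The infinite type 1 subsets of $\Lambda_0$ form a complete coanalytic subset of $\{0,1\}^{\Lambda_0}$. Moreover, some type 2 subsets of $\Lambda_0$ satisfy (S).*

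This rules out every criterion built with countable quantifiers from Borel conditions on the $\lambda_n$, such as conditions on growth, gaps, rational relations or Diophantine approximation. It is the analogue of the Kaufman–Solovay theorem on closed sets of uniqueness (see [12]). It does not conflict with the result of [4] that type 2 is open in the much finer box topology.

Our criteria nevertheless give explicit arithmetic answers.

**Theorem D (additive structure).** *Suppose $\Lambda$ is of type 1, or merely satisfies (S). For every $\varepsilon>0$ there are a finite set $\Delta\subset(0,\varepsilon)$ and $c>0$ such that, for all large $y$, the set $W=\Lambda\cap[y,y+\varepsilon)$ satisfies*
$$\max_{t\in\Delta}\#\big(W\cap(W+t)\big)\ge c\,\#W>0 .$$
*Consequently, if the gaps of $\Lambda$ are eventually strictly decreasing and $\lambda_n/\log n$ is unbounded, then $\Lambda$ is of type 2.*

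For example, $\{n^\alpha\}$ is of type 2 for every $0<\alpha<1$, and so is $\{(\log n)^\beta\}$ for every $\beta>1$. No information on linear independence is needed.

**Theorem E (lattice blocks).** *Let $\Lambda=\bigcup_k(d_k\mathbb Z\cap[x_k,x_{k+1}))$ be infinite, where $d_k>0$ and $\inf_k(x_{k+1}-x_k)>0$. Then $\Lambda$ is of type 1 if and only if*

- *(a) $d_k\to0$;*
- *(b) the ratios $d_{k+1}/d_k$ take only finitely many values; and*
- *(c) some $t>0$ belongs to $d_k\mathbb Z$ for all large $k$.*

This contains both classifications quoted above from [3] and [7]. The lattices need not be nested.

**Theorem F (the Haight–Weizsäcker problem for a set of primes).** *Let $P$ be a nonempty set of primes, and let $N_P$ be the set of positive integers whose prime factors all lie in $P$. The series $\sum_{n\in N_P}f(nx)$ obeys the zero–one law for every measurable $f:(0,\infty)\to[0,\infty)$ if and only if*
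$$\#P\ge2\quad\text{and}\quad\sup_x\#(P\cap[x,2x])<\infty .$$

The necessity also follows from the criteria in [4]; the sufficiency is the new part. For Khinchin averages of $L^1$ functions along $N_P$ the dividing line is different: convergence holds exactly when $P$ is finite (Nair, and Quas and Wierdl; see [13]).

## 2. Proofs of Theorems A and B

Call a finite union of bounded intervals *elementary*. If the sets $E_n\subset[n,\infty)$ are elementary, then
$$D(1_{\bigcup E_n})=\limsup_n\,(E_n-\Lambda).\tag{2}$$
Indeed, each $E_n$ contains only finitely many points of $x+\Lambda$, and each point lies in only finitely many $E_n$.

The first lemma is a form of the main theorem of [2], and the proof uses the random selection from that paper.

**Lemma 1.** *For measurable $D$ the following are equivalent.*

- *(a) $D=D(f)$ a.e. for some $f$.*
- *(b) There are elementary sets $E_n\subset[n,\infty)$ with $1_{E_n-\Lambda}\to1_D$ in $L^1_{\rm loc}$.*
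- *(c) $D=D(1_E)$ a.e. for some open set $E$.*

*Proof.* Clearly (c) implies (a). Given (b), replace each $E_n$ by its interior, pass to an a.e. convergent subsequence, and apply (2). This gives (c).

Assume (a). Replacing $f$ by $\min(f,1)$ does not change $D(f)$. Fix $n$ and let $H=[-n,n]$. Choose $a\ge n$ large and then $b$ large. By dominated convergence, $g=f1_{[a,b]}$ satisfies
$$\int_{H\setminus D}\min(1,s_g)+\int_{H\cap D}e^{-s_g}<\frac1n.\tag{3}$$
On $H$ the sum $s_g$ involves only the finite set $\Lambda'=\Lambda\cap([a,b]-H)$. By approximation in $L^1$, we may therefore assume that (3) holds for a step function $g:[a,b]\to[0,1]$.

Partition $[a,b]$ into finitely many intervals on which $g$ is constant, each shorter than every gap of $\Lambda'$. Select these intervals independently, each with probability equal to the value of $g$ on it. Let $E$ be the union of the selected intervals. For $x\in H$,
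$$\mathbb P(x\notin E-\Lambda)=\prod_{\lambda}(1-g(x+\lambda))\le e^{-s_g(x)},\qquad \mathbb P(x\in E-\Lambda)\le\min(1,s_g(x)).$$
By (3), some outcome $E_n$ has $|H\cap((E_n-\Lambda)\triangle D)|<1/n$. ∎

The next two lemmas pass between elementary sets and finite sets. They are in the spirit of Calderón's transference principle [8] and Stein's random translations [14].

We use the fact that a finitely generated abelian group has a *Følner sequence*: nonempty finite sets $\Phi_N$ with $\#(\Phi_N\triangle(\Phi_N+g))=o(\#\Phi_N)$ for each element $g$. One can take boxes in the free part times the torsion subgroup.

**Lemma 2.** *If $E$ is elementary, then $1_{E-\Lambda}\,dx$ lies in the vague closure of $\{c[F-\Lambda]:c>0,\ F\subset E\text{ finite}\}$.*

*Proof.* Fix a compact interval $H$. The set $\Lambda'=\Lambda\cap(E-H)$ is finite. Let $\Phi_N$ be a Følner sequence in the subgroup of $\mathbb R/\mathbb Z$ generated by $\Lambda'$ and $\sqrt2$. Let $P_N\subset\mathbb R$ be its preimage, and put $c_N=1/\#\Phi_N$.

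Every weak limit of $c_N[\Phi_N]$ is invariant under an irrational rotation. Hence $c_N[P_N]\to dx$ vaguely.

Put $F_N=E\cap P_N$. Inside $H$ we have
$$F_N-\Lambda=\bigcup_{\lambda\in\Lambda'}(E-\lambda)\cap(P_N-\lambda).$$
By the Følner property, this differs inside $H$ from $(E-\Lambda)\cap P_N$ by $o(1/c_N)$ points. Since $(E-\Lambda)\cap H$ is elementary,
$$c_N\sum_{x\in F_N-\Lambda}\psi(x)\to\int_{E-\Lambda}\psi$$
for every continuous $\psi$ supported in $H$. As $H$ is arbitrary, the lemma follows. ∎

**Lemma 3.** *Let $F\subset[R,\infty)$ be finite, let $c,\delta,\eta>0$, and put*
$$p(x)=1-\exp\big(-c\,\#((F-\Lambda)\cap[x-\delta,x])\big).$$
*For any bounded measurable sets $A,B$ there is an elementary set $E\subset[R,\infty)$ with*
$$|A\cap(E-\Lambda)|+|B\setminus(E-\Lambda)|\le\int_Ap+\int_B(1-p)+\eta .$$

*Proof.* The set $X=F-\Lambda$ is locally finite. For $\rho>0$, let $\Pi$ be a Poisson point process on $[0,\delta]$ of intensity $c/\rho$, and put $E=F+\Pi+[0,\rho]$. Then $x\notin E-\Lambda$ exactly when $\Pi$ misses $[0,\delta]\cap(x-X-[0,\rho])$.

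If neither $x$ nor $x-\delta$ lies in $X$, this last set has measure $\rho\,\#(X\cap[x-\delta,x])$ for all small $\rho$. So $\mathbb P(x\in E-\Lambda)\to p(x)$ for a.e. $x$ as $\rho\to0$. By Fubini's theorem and dominated convergence, the expectation of the left side tends to $\int_Ap+\int_B(1-p)$. Choose a small $\rho$ and a suitable outcome. ∎

**Proof of Theorem A.** Assume statement 1, and take $E_n$ from Lemma 1(b). By Lemma 2 there are finite sets $F_n\subset E_n$ and numbers $c_n>0$ such that $c_n[F_n-\Lambda]$ is within $1/n$ of $1_{E_n-\Lambda}dx$ in a metric for vague convergence. This gives statement 2. Trivially, statement 2 implies statement 3.

Assume statement 3, with $\nu_n=c_n[F_n-\Lambda]\to\varphi\,dx$. Apply Lemma 3 to $F_n$ with $c=\tau c_n/\delta$, so that
$$p(x)=1-\exp\big(-\tau\,\nu_n([x-\delta,x])/\delta\big).$$
Let $n\to\infty$, then $\delta\to0$, then $\tau\to\infty$. By Lebesgue's differentiation theorem, the iterated limit of $p$ is $1_D$ a.e.

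Take $A=[-N,N]\setminus D$ and $B=[-N,N]\cap D$. By dominated convergence we can choose $\tau,\delta,\eta$ and $n\ge N$ so that the bound in Lemma 3 is below $1/N$. This proves condition (b) of Lemma 1, and hence statement 1. ∎

**Proof of Theorem B.** Suppose (1) holds. By Theorem A, every divergence set $D$ satisfies
$$|D\cap J|\le K|D\cap I|.\tag{4}$$
Note also that translates of divergence sets are divergence sets.

*Part 1.* If (S) holds and $D\cap I$ is null for one interval $I$, then $D$ is null by (4).

Conversely, suppose $S(I,J)$ fails. Choose finite sets $F_n\subset[n,\infty)$ with
$$a_n:=\#((F_n-\Lambda)\cap J)>n^2\,\#((F_n-\Lambda)\cap I).$$
Let $\delta=|I|/2$, and cover $J$ by $k$ intervals of length $\delta/2$. For infinitely many $n$, the same one of them, say $J_0$, contains at least $a_n/k$ points of $F_n-\Lambda$. The sets
$$A=\{x:[x-\delta,x]\subset I\},\qquad B=\{x:[x-\delta,x]\supset J_0\}$$
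are intervals of positive length.

For these $n$, apply Lemma 3 with $c=n/a_n$. Then $p\le1/n$ on $A$ and $1-p\le e^{-n/k}$ on $B$. Along a subsequence we obtain elementary sets $E_n\subset[n,\infty)$ with
$$\sum_n\big(|A\cap(E_n-\Lambda)|+|B\setminus(E_n-\Lambda)|\big)<\infty.$$
By (2) and the Borel–Cantelli lemma, the series for $1_{\bigcup E_n}$ converges a.e. on $A$ and diverges a.e. on $B$.

*Part 2.* Necessity follows from part 1. For sufficiency we use the observation from [4] that divergence sets are half-lines here. The translators form a dense subsemigroup of $(0,\infty)$, and $1_D(x+t)\le1_D(x)$ for each translator $t$. By continuity of translation in $L^1_{\rm loc}$, this holds a.e. for every $t>0$. So $1_D$ is a.e. equal to a nonincreasing function. If $\Lambda$ is of type 2, it follows that $(-\infty,0)$ is a divergence set up to a null set. This contradicts (4) for $I=[0,1]$, $J=[-1,0]$.

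*Part 3.* By (4), $|D\cap[x-1,x+1]|=O(\varepsilon^{-1}|D\cap[x,x+\varepsilon]|)$ for every $x$. If $x$ is a density point of $\mathbb R\setminus D$, then $D\cap[x-1,x+1]$ is null. In that case $x\pm\frac12$ are density points too. Iterating shows that $D$ is null. ∎

## 3. Subsets of lattice blocks

In this section $\inf(x_{k+1}-x_k)>0$, the $q_k$ are positive integers tending to infinity, the ratios $q_{k+1}/q_k$ take finitely many values, and
$$\Lambda\subset\bigcup_k\big(q_k^{-1}\mathbb Z\cap[x_k,x_{k+1})\big).$$
For $y\in[x_k,x_{k+1})$ put $q(y)=q_k$ and $\nu_y=q(y)^{-1}[y-\Lambda]$. A *profile* is a vague limit of $\nu_{y_n}$ along a sequence $y_n\to\infty$. Every profile is a difference limit.

For each positive integer $L$, the interval $[y-L,y+L]$ meets a bounded number of blocks. So there is a positive integer $M=M(L)$ such that, for all large $y$,
$$\Lambda\cap[y-L,y+L]\subset(Mq(y))^{-1}\mathbb Z.\tag{5}$$
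In particular $\nu_y(I)\le M|I|+1/q(y)$ for intervals $I\subset[-L,L]$. This has three consequences.

- Every sequence $y_n\to\infty$ has a subsequence along which $\nu_{y_n}$ converges.
- Every profile has the form $\varphi\,dx$, with $0\le\varphi\le M(L)$ on $[-L,L]$.
- The set of profiles is compact, and $\varphi\mapsto\int_A\varphi$ is continuous on it for every bounded measurable $A$.

**Proposition 4.** *If $\int_{C(f)}\varphi>0$ for every profile $\varphi$, then $D(f)$ is null. In particular, if every profile is positive a.e., then $\Lambda$ is of type 1.*

*Proof.* We need a standard maximal inequality for the Riemann sums
$$\mathcal R_Nh(x)=\frac1N\sum_{j=0}^{N-1}h(x+j/N)$$
on $\mathbb R/\mathbb Z$ (compare [9, 10]). If $N$ ranges over the integers composed of $r$ fixed primes, then
$$\big\|\sup_N\mathcal R_N|h|\big\|_2\le2^r\|h\|_2.\tag{6}$$
Indeed, the operators $\mathcal R_{p^j}$ are conditional expectations on decreasing $\sigma$-algebras, and $\mathcal R_{ab}=\mathcal R_a\mathcal R_b$ for coprime $a,b$. So (6) follows from $r$ applications of Doob's inequality.

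By Lemma 1 we may assume $f=1_E$. The sets
$$A_n=\{x\in[-n,n]:(x+\Lambda)\cap E\cap[n,\infty)=\emptyset\}$$
increase to $C(f)$. The increasing open sets $\{\varphi:\int_{A_n}\varphi>1/n\}$ therefore cover the compact set of profiles. So there are $A=A_n$ and $\kappa>0$ with $\int_A\varphi>2\kappa$ for every profile.

Fix an integer $L>n$ and let $M=M(L)$. Choose a continuous $g$ supported in $(-L,L)$ such that $\eta=\|g-1_A\|_2$ is small. For small enough $\eta$, every profile has $\int g\varphi>\kappa$. Hence $\int g\,d\nu_y>\kappa$ for all large $y$.

Let $h(x)=\sum_{j\in\mathbb Z}|g-1_A|(x+j)$. Its squared norm in $L^2(\mathbb R/\mathbb Z)$ is at most $2L\eta^2$. If $y\in E$ is large, then $y-\Lambda$ misses $A$. With $N=Mq(y)$, (5) then gives
$$\kappa<\int(g-1_A)\,d\nu_y\le\frac1{q(y)}\sum_{j\in\mathbb Z}|g-1_A|(y+j/N)=M\,\mathcal R_Nh(y).$$

Now let $x\in D(f)\cap[-L,L]$. There are arbitrarily large points $y=x+\lambda\in E$. By (5), $\lambda\in N^{-1}\mathbb Z$, and so $\mathcal R_Nh(x)=\mathcal R_Nh(y)>\kappa/M$.

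All the integers $Mq_k$ are composed of finitely many primes, say $r$, and $r$ does not depend on $g$. By (6),
$$|D(f)\cap[-L,L]|\le(2L)^2\,4^r(M/\kappa)^2\eta^2 .$$
Let $\eta\to0$, and then $L\to\infty$. ∎

## 4. Proof of Theorem C

**Upper bound.** Code each open set $E_z$ by a set $z$ of rational intervals. The relation "$x+\lambda_n\in E_z$ for infinitely many $n$" is Borel in $(\Lambda,z,x)$. So the measures of $C(1_{E_z})$ and $D(1_{E_z})$ are Borel functions of $(\Lambda,z)$. By Lemma 1, $\Lambda$ is of type 2 exactly when both are positive for some $z$. Thus type 2 is analytic and type 1 is coanalytic.

For the lower bound, let $\mathbb N=\{1,2,\dots\}$. A *tree* is a set of finite sequences from $\mathbb N$ that contains the empty sequence and is closed under initial segments. The trees with no infinite branch form a complete coanalytic set [11, Theorem 27.1]. We construct a continuous map $T\mapsto\Lambda_T\subset\Lambda_0$ such that $\Lambda_T$ is of type 1 exactly when $T$ has no infinite branch.

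**A tree of martingales.** Let $r_k(x)=(-1)^{\lfloor2^kx\rfloor}$ on $[0,1)$. For a finite sequence $\sigma$, let $\|\sigma\|$ be the sum of its entries, and let $\sigma j$ be its extension by $j$. Define
$$w_\emptyset=\tfrac12,\qquad w_{\sigma j}=w_\sigma+r_{\|\sigma\|+j}\,w_\sigma(1-w_\sigma).$$
By induction, $0<w_\sigma<1$, and $w_\sigma$ is constant on dyadic intervals of length $2^{-\|\sigma\|}$. Each increment is some $r_k$ times a function that is constant on dyadic intervals of length $2^{-(k-1)}$. Therefore:

(7) If $\tau$ begins with $\sigma j$, then $w_\tau$ and $w_\sigma$ have the same integral over every dyadic interval of length $2^{-(\|\sigma\|+j-1)}$.

Let $b$ be an infinite sequence, with initial segments $b|n$. Then $(w_{b|n})$ is a bounded martingale, so it converges a.e. and in $L^1$ to a function $w_b$. Its increments have absolute value $w_{b|n}(1-w_{b|n})$, and they tend to zero a.e. Hence $w_b$ is the indicator of a set of measure $1/2$. Still, $w_b$ has positive integral over every interval, because its averages over dyadic intervals of length $2^{-\|b|n\|}$ are the values of $w_{b|n}$.

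**Claim.** *Every weak\* limit of functions $w_{\tau_n}$ with $\tau_n\in T$ is either $w_\sigma$ for some $\sigma\in T$, or $w_b$ for some infinite branch $b$ of $T$.*

To see this, pad each $\tau_n$ with zeros and use the compactness of $(\mathbb N\cup\{0,\infty\})^{\mathbb N}$. After passing to a subsequence, one of three cases holds:

- $\tau_n=\sigma$ for all $n$;
- $\tau_n$ begins with $\sigma j_n$, where $\sigma$ is fixed and $j_n\to\infty$;
- $\tau_n$ begins with $b|n$, for a fixed infinite sequence $b$.

By (7), the weak\* limit is $w_\sigma$ in the first two cases and $w_b$ in the third. This proves the claim.

**The sets $\Lambda_T$.** Fix a list $\sigma_1,\sigma_2,\dots$ in which every finite sequence occurs infinitely often and $\|\sigma_k\|\le k/2$. Such a list is obtained by inserting enough empty sequences. Put $v_k=w_{\sigma_k}$ if $\sigma_k\in T$, and $v_k=w_\emptyset$ otherwise.

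Let $l=\lfloor k/2\rfloor$. On each half-open dyadic interval $Q\subset[0,1)$ of length $2^{-l}$, the function $v_k$ has a constant value $v_k(Q)$. Take the leftmost $\lceil2^{k-l}v_k(Q)\rceil$ points of $2^{-k}\mathbb Z\cap Q$. Let $B_k$ be the set of all points taken, and put
$$\Lambda_T=\bigcup_{k\ge1}(k+B_k).$$
Each $B_k$ is nonempty and depends only on whether $\sigma_k\in T$. So $T\mapsto\Lambda_T$ is continuous, both into $\{0,1\}^{\Lambda_0}$ and into $\mathbb R^{\mathbb N}$.

The measures $2^{-k}[B_k]$ and $v_k\,dx$ give each $Q$ the same mass up to $2^{-k}$. Since $l\to\infty$ and $2^{l-k}\to0$, their difference tends to zero weakly.

We apply Section 3 with $x_k=k$ and $q_k=2^k$. Let $\varphi$ be the profile along a sequence $y_n$, and put $k_n=\lfloor y_n\rfloor$. Pass to a subsequence such that $y_n-k_n\to\theta$ and, for every $j\in\mathbb Z$, $v_{k_n+j}$ converges weak\* to a function $w^{(j)}$. Then
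$$\varphi(\theta-j-u)=2^jw^{(j)}(u)\quad\text{for a.e. }u\in[0,1)\text{ and all }j\in\mathbb Z.\tag{8}$$
Each $w^{(j)}$ has one of the two forms in the claim.

If $T$ has no infinite branch, then (8) shows that every profile is positive a.e. By Proposition 4, $\Lambda_T$ is of type 1.

If $T$ has an infinite branch $b$, choose integers $k_n\to\infty$ with $\sigma_{k_n}=b|n$, and put $y_n=k_n$. A subsequence gives a profile with $w^{(0)}=w_b$. The set where this profile is positive is neither null nor conull. By Theorem A, $\Lambda_T$ is of type 2.

This proves completeness, and a complete coanalytic set is not Borel.

Finally, for every $T$, (8) shows that each profile has positive integral over each interval. By Proposition 4 and Theorem B, every $\Lambda_T$ satisfies (S), including those of type 2. ∎

## 5. Additive consequences of (S)

The next lemma turns (S) into an inequality for arbitrary translates of windows of $\Lambda$. Its constant does not depend on the number of windows.

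**Lemma 5.** *Assume (S). For all $\varepsilon,L>0$ there are $K\ge1$ and $R$ such that, for all $m$, all $y_1,\dots,y_m\ge R$ and all finite $Y_1,\dots,Y_m\subset\mathbb R$,*
$$\#\bigcup_i\big(Y_i+(\Lambda\cap[y_i-L,y_i+L])\big)\le K\,\#\bigcup_i\big(Y_i+(\Lambda\cap[y_i,y_i+\varepsilon))\big).\tag{9}$$

*Proof.* Take $K\ge1$ and $R$ from (1) with $I=(-\varepsilon/4,0)$ and $J=[-L,L+\varepsilon]$. Let $Z'$ and $Z$ be the unions on the left and right of (9).

Choose $\tau\in(\varepsilon/4,\varepsilon/2)$ such that the points of $Z'$ are distinct modulo $\tau$. This excludes only countably many values. For each $i$ and each $u\in Y_i$, let $e(i,u)$ be the point of $[y_i,y_i+\tau)$ congruent to $-u$ modulo $\tau$. Let $F$ be the set of these points. Then
$$e(i,u)-\lambda\equiv-(u+\lambda)\pmod\tau .$$

If $\lambda\in[y_i-L,y_i+L]$, then $e(i,u)-\lambda\in J$. Hence $\#((F-\Lambda)\cap J)\ge\#Z'$.

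If $e(i,u)-\lambda\in I$, then $\lambda\in[y_i,y_i+\varepsilon)$. So every point of $(F-\Lambda)\cap I$ is congruent to a point of $-Z$. Since $|I|<\tau$, we get $\#((F-\Lambda)\cap I)\le\#Z$. Now apply (1). ∎

**Corollary 6.** *Assume (S).*

- *(a) The gaps of $\Lambda$ tend to zero.*
- *(b) For all $\varepsilon,L>0$ there is an integer $K'$ with the following property. If $y$ is large and $H$ is a subgroup of $\mathbb R$ containing $\Lambda\cap[y,y+\varepsilon)$, then $\Lambda\cap[y-L,y+L]$ meets at most $K'$ cosets of $H$.*

*Proof.* (a) Suppose $\lambda_{n+1}-\lambda_n\ge2\varepsilon$ for infinitely many $n$. Use (9) with $m=1$, $Y_1=\{0\}$, $L=\varepsilon$ and $y_1=\lambda_n+\varepsilon$. The right side is zero and the left side is not, a contradiction.

(b) Let $W=\Lambda\cap[y,y+\varepsilon)$. A suitable Følner set $Y$ in the group generated by $W$ satisfies $\#(Y+W)\le2\#Y$. Use (9) with $m=1$ and $Y_1=Y$. Since $Y\subset H$, the left side is at least $\#Y$ times the number of cosets met. So that number is at most $2K$. ∎

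**Proof of Theorem D.** Take $K,R$ from Lemma 5, with $\varepsilon/2$ in place of $\varepsilon$ and with $L=\varepsilon$. Split $W=\Lambda\cap[y,y+\varepsilon)$ into its halves
$$U=\Lambda\cap[y,y+\varepsilon/2),\qquad V=\Lambda\cap[y+\varepsilon/2,y+\varepsilon).$$
Apply (9) with $m=1$ and $Y_1=\{0\}$, at $y$ and at $y+\varepsilon/2$. Together with Corollary 6(a), this gives, after increasing $R$,
$$0<\#W\le K\min(\#U,\#V)\qquad(y\ge R).\tag{10}$$

Suppose the first assertion fails for this $\varepsilon$. Fix an integer $m>2K^2$. We choose windows $W_i=U_i\cup V_i$, at positions $y_i\ge R$, for $i=1,\dots,m$ in turn.

Given the earlier windows, put $Z_i=W_1+\dots+W_{i-1}$, with $Z_1=\{0\}$, and let $\Delta_i=(Z_i-Z_i)\cap(0,\varepsilon)$. Call $\lambda\in W_i$ *good* if no $\lambda'\in W_i$ has $|\lambda-\lambda'|\in\Delta_i$. The number of points that are not good is at most $2\sum_{t\in\Delta_i}\#(W_i\cap(W_i+t))$. Since $\Delta_i$ is finite and the assertion fails, we can choose $y_i$ so that this is at most $\#W_i/(2Km)$. By (10), a proportion at least $1-1/(2m)$ of each of $U_i$ and $V_i$ is then good.

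Distinct tuples of good points in $W_1\times\dots\times W_m$ have distinct sums. Otherwise, at the last index $i$ where two such tuples differ, their entries would differ by an element of $\pm\Delta_i$.

Apply (9) with $Y_i=\sum_{j\ne i}U_j$, and put $N=\prod_j\#U_j$. The union on the right is $U_1+\dots+U_m$, which has at most $N$ points. The union on the left contains the sum of every good tuple that has one entry in some $V_i$ and all other entries in the sets $U_j$. By (10), the number of these tuples is at least
$$\Big(1-\frac1{2m}\Big)^m\sum_{i=1}^mN\,\frac{\#V_i}{\#U_i}\ge\frac{mN}{2K}.$$
So (9) gives $m\le2K^2$, a contradiction. This proves the first assertion.

For the second, suppose that (S) holds, the gaps are eventually strictly decreasing, and $\lambda_n/\log n$ is unbounded. Put $d(y)=\lambda_{n+1}-\lambda_n$ for $y\in[\lambda_n,\lambda_{n+1})$. By Corollary 6(a), $d(y)\to0$.

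If $\limsup d(y+1)/d(y)<1$, then $d$ decays exponentially, and so $\lambda_n=O(\log n)$. Hence $d(y+1)/d(y)\to1$ along some sequence $y\to\infty$.

For such $y$, let $W=\Lambda\cap[y,y+1)$, so that $\#W\ge1/d(y)-1$. Let $0<t<1$. If $\lambda_{i+h}-\lambda_i=t$ with both points in $W$, then $t/d(y)\le h\le t/d(y+1)$. For each $h$ there is at most one such $i$, because $\lambda_{i+h}-\lambda_i$ is strictly decreasing in $i$. Therefore
$$\#(W\cap(W+t))\le1+\frac1{d(y+1)}-\frac1{d(y)}=o(\#W).$$
This contradicts the first assertion. So (S) fails and $\Lambda$ is of type 2. ∎

**Proof of Theorem E.** Assume (a)–(c). Dilate by $1/t$ and discard finitely many blocks. We are then in the setting of Section 3, with $q_k=t/d_k$. The interval $[y-L,y+L]$ meets a bounded number of blocks, and each of them has $q_k\ge c_Lq(y)$ for a constant $c_L>0$. So every profile is at least $c_L$ on $[-L,L]$. By Proposition 4, $\Lambda$ is of type 1.

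Conversely, let $\Lambda$ be of type 1, so that (S) holds. Put $\varepsilon=\inf(x_{k+1}-x_k)$. Corollary 6(a) gives (a).

Take $K'$ from Corollary 6(b) with $L=2\varepsilon$. The windows $\Lambda\cap[x_{k+1}-\varepsilon,x_{k+1})$ and $\Lambda\cap[x_{k+1},x_{k+1}+\varepsilon)$ consist of consecutive points of $d_k\mathbb Z$ and $d_{k+1}\mathbb Z$ respectively. For large $k$, both have more than $K'$ points. The second meets at most $K'$ cosets of $d_k\mathbb Z$, so $jd_{k+1}\in d_k\mathbb Z$ for some $1\le j\le K'$. Symmetrically, $j'd_k\in d_{k+1}\mathbb Z$ for some $1\le j'\le K'$. Thus $d_{k+1}/d_k$ is rational, with numerator and denominator at most $K'$. This gives (b).

Finally, apply Theorem D to the windows $\Lambda\cap[x_k,x_k+\varepsilon)$. For every large $k$, the group $d_k\mathbb Z$ contains an element of a fixed finite set $\Delta\subset(0,\infty)$. The $d_k$ are commensurable for large $k$, so the elements of $\Delta$ that occur have a common positive multiple $t$. This gives (c). ∎

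## 6. Semigroups

**Proposition 7.** *Let $G\subset(0,\infty)$ have at most $K$ points in every closed interval of length 1, and suppose $G$ is not contained in a cyclic group. Then the set $\Lambda$ of all finite sums of elements of $G$, including $0$, is of type 1.*

*Proof.* Only finitely many such sums lie below any given bound, so $\Lambda$ is a set of the kind we consider. Suppose $C=C(f)$ has positive measure. We show that $D=D(f)$ is null. Fix $\gamma\in G$ and put $m(b)=|D\cap[b,b+\gamma)|$.

*Step 1: $m(b)\to0$ as $b\to\infty$.* Since $\Lambda+\Lambda\subset\Lambda$, we have $C+\Lambda\subset C$. The image of $\Lambda$ in $\mathbb R/\gamma\mathbb Z$ is a subsemigroup. It is infinite, because $G$ lies in no cyclic group, and so it is dense.

The image of $C$ in this circle has positive measure and is mapped into itself by a dense set of rotations. It therefore has full measure. Since $C+\gamma\subset C$, almost every $x$ satisfies $x+j\gamma\in C$ for all large integers $j$. Dominated convergence completes the step.

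*Step 2: a sparse set of summands.* Fix $M>0$. For each of the finitely many $g\in G$ with $g<M$, choose an integer multiple $k_gg\ge M$, in such a way that these multiples are more than 1 apart. Let $Q$ consist of these multiples together with $G\cap[M,\infty)$.

Then $Q\subset\Lambda\cap[M,\infty)$, and $Q$ has at most $K+1$ points in every closed unit interval. Moreover, every sufficiently large $\lambda\in\Lambda$ lies in $Q+\Lambda$. Indeed, a representation of $\lambda$ either uses a generator that is at least $M$, or uses some $g<M$ at least $k_g$ times.

*Step 3: the main estimate.* Take $E_n$ from Lemma 1(b), and put
$$U_n=E_n-\Lambda,\qquad V_n=\{z\in U_n:z+\gamma\notin U_n\}.$$
The set $U_n$ is bounded above and satisfies $U_n-\Lambda\subset U_n$. In particular $U_n-\gamma\subset U_n$. Since $V_n=U_n\setminus(U_n-\gamma)$, for every $b$ we have
$$|V_n\cap[b,\infty)|=|U_n\cap[b,\infty)|-|U_n\cap[b+\gamma,\infty)|=|U_n\cap[b,b+\gamma)|.\tag{11}$$

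Fix $a\in\mathbb R$, let $n$ be large, and let $z\in V_n\cap[a,a+1]$. Write $z=e-\lambda$ with $e\in E_n$ and $\lambda\in\Lambda$. Then $\lambda\ge n-a-1$, so $\lambda=q+\lambda'$ with $q\in Q$ and $\lambda'\in\Lambda$. Hence $z+q=e-\lambda'\in U_n$. Also $z+q+\gamma\notin U_n$, since otherwise $z+\gamma\in U_n-q\subset U_n$. Thus $z+q\in V_n$.

It follows that
$$|V_n\cap[a,a+1]|\le\sum_{q\in Q}|V_n\cap[a+q,a+q+1]|\le(K+1)\,|V_n\cap[a+M,\infty)|.$$
Apply (11) and let $n\to\infty$. Since $1_{U_n}\to1_D$ in $L^1_{\rm loc}$, we obtain
$$|\{z\in D\cap[a,a+1]:z+\gamma\notin D\}|\le(K+1)\,m(a+M).$$
Now let $M\to\infty$. By Step 1, the left side is zero. As $a$ is arbitrary, $D+\gamma\subset D$ a.e. Hence $m(b)\le m(b+j\gamma)\to0$ as $j\to\infty$, for every $b$. So $D$ is null. ∎

**Proof of Theorem F.** The substitution $x=e^u$ reduces the question to the type of $\Lambda=\{\log n:n\in N_P\}$. If both conditions hold, Proposition 7 applies to $G=\{\log p:p\in P\}$.

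Conversely, let $\Lambda$ be of type 1. Corollary 6(a) excludes $\#P=1$. The group $H$ generated by the logarithms of the primes below $e^y$ contains $\Lambda\cap[y-1,y)$. By unique factorization, the logarithms of the primes in $P\cap[e^y,e^{y+1}]$ lie in distinct cosets of $H$. By Corollary 6(b), their number is bounded. ∎

Proposition 7 also gives the converse of [3, Theorem 2.6]. That theorem states that if $\Lambda$ is linearly independent over $\mathbb Q$ and $\#(\Lambda\cap[0,n))/n$ is unbounded, then every discrete superset of $\Lambda$ is of type 2.

**Corollary 8.** *A set $\Lambda$ that is linearly independent over $\mathbb Q$ is contained in a type 1 set if and only if $\#(\Lambda\cap[0,n))=O(n)$.*

*Proof.* Necessity is the theorem just quoted. If the bound holds, there is $c>0$ with $\lambda_j\ge cj$ for all large $j$. For these $j$, subtract a nonnegative integer from $\lambda_j$ to obtain $g_j\in[cj,cj+1)$. By Proposition 7, the semigroup generated by $1$, $\sqrt2$ and the $g_j$ is of type 1. It contains all but finitely many points of $\Lambda$, and adding those points does not change its type. ∎

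One natural question remains open here: is every set with strictly decreasing gaps of type 2? Theorem D leaves only the case $\lambda_n=O(\log n)$.
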